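\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\Do}{\overline{\Delta}}
\newcommand{\Co}{\overline{C}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of the Loday--Ronco theorem]{A short proof of the Loday--Ronco theorem on combinatorial Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loday and Ronco showed that cofree-cocommutative right-sided combinatorial Hopf algebras are equivalent to pre-Lie algebras. We give a one-page proof. The pre-Lie identity for $R$ says that $\KK\oplus R$ is a module over the enveloping algebra, and both directions of the equivalence follow from this module by cofreeness. We also give short proofs of the three other equivalences of Loday and Ronco and of four of their good triples of operads. We show that the fifth triple does not hold as stated.
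\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra built on trees, graphs or words usually comes with a preferred identification with a free algebra or a cofree coalgebra. Loday and Ronco \cite{LR} made this identification part of the structure, and called the result a \emph{combinatorial Hopf algebra}, or CHA. The model is the Connes--Kreimer algebra \cite{CK}. It is a polynomial algebra on rooted trees, and one of the two factors of the reduced coproduct of a tree is again a tree. Dually, one has a product $*$ on a symmetric coalgebra $S^c(R)$ for which every $S^{\geq q}(R)$ is a right ideal. Such a CHA is called \emph{right-sided}. The central result of \cite{LR}, Theorem 5.3, is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Over a field of characteristic zero, taking primitives is an equivalence from cofree-cocommutative right-sided CHAs to pre-Lie algebras. The two products are related by $x*y=xy+x\circ y$ for $x,y\in R$.}
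\medskip

The proof in \cite{LR} passes through symmetric braces and takes its hard step from Oudom and Guin \cite{OG}. They extend $\circ$ to $S(R)$ recursively, prove by several inductions that the extension is well defined and satisfies a list of identities, and then verify associativity. Two shorter routes are known. Schedler \cite[\S 2]{Sch} assumes the Poincar\'e--Birkhoff--Witt theorem and constructs a map from $S(R)$ to the enveloping algebra $U$ degree by degree, checking at each step that it is well defined and comultiplicative. Manchon \cite{Man} and Bandiera \cite[\S 3]{Ban} let $R$ act on the whole of $S(R)$ by explicit coderivations, check their commutation relations, and evaluate the resulting action of $U$ at $1$. On both routes a second argument is needed to see that every right-sided product is obtained, cf.\ \cite[\S 1.2]{Sch} and Menous--Patras \cite[\S 2]{MP}. (The results of \cite{OG,Sch} extend to commutative ground rings, which we do not consider.)

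We extend nothing to $S(R)$. The pre-Lie identity is itself the statement that $R_+=\KK 1\oplus R$ is a right $U$-module. Acting on $1$ gives a linear map $U\to R$, hence by cofreeness a coalgebra map $U\to S^c(R)$, which is bijective because it is triangular. The preimage of $S^{\geq 2}(R)$ is the annihilator of $1$, so it is a right ideal. In the other direction, a right-sided CHA has the same module as its quotient by $S^{\geq 2}(R)$, and this gives at once the pre-Lie identity and the uniqueness of the product. There is no recursive construction, and no symmetry, comultiplicativity or associativity to verify. We use neither the Poincar\'e--Birkhoff--Witt theorem nor the Cartier--Milnor--Moore theorem.

The closest earlier work is Foissy's \cite[\S 1.4]{Fo10}. He describes the pre-Lie products on a Lie algebra by one-sided ideals of its enveloping algebra, and by modules, with the help of the Oudom--Guin theorem. Our observation is that the module is available beforehand, so that the theorem can be deduced from it. The triangularity step is the usual one, found also in \cite{OG,Man}.

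The theorem is the first line of a classification, which we treat in full. In the table, $\cC$ governs the coproduct, $\cP$ the primitives, and $\cA$ a finer algebra structure on the CHA.

\medskip
\centerline{\begin{tabular}{|l||c|c|c|}
\hline
 & $\cC$ & $\cA$ & $\cP$\\
\hline\hline
right-sided & $Com$ & -- & $PreLie$\\
general & $Com$ & $ComAs$ & $SMB$\\
\hline
right-sided & $As$ & $Dend$ & $Brace$\\
general & $As$ & $Dipt$ or $2as$ & $MB$\\
\hline
\end{tabular}}
\medskip

\noindent The last three equivalences are formal, and we prove them in the standard way \cite{LR06,Fo17}. The four good triples $(\cC,\cA,\cP)$ are due to Chapoton and Ronco \cite{Cha,Ron} for $Dend$, and to Loday and Ronco \cite{LR03,LR06,LR} in the other cases. We prove them together, without trees, dimension counts or the general structure theorem of \cite{Lod}. The method is again to apply cofreeness to a left-normed product. For $2as$ this was done by G\'alvez-Carrillo, Ronco and Tonks \cite{GRT}, following an idea of Markl \cite{Mar}. Two more triples appear in \cite{LR}. The triple $(As,\cY,Brace)$ is incorrect as stated. The other one, which would fill the gap in the table, is a conjecture there and is not addressed here.

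Section 1 fixes the definitions, and Section 2 proves the theorem. Neither depends on the rest of the paper. Section 3 contains the other equivalences, Section 4 the triples, and Section 5 the counterexample for $\cY$.

\medskip
\noindent\textbf{Notation.} The ground field $\KK$ has characteristic zero in the cocommutative cases and is arbitrary otherwise. Vector spaces may have any dimension, and $V_+:=\KK1\oplus V$. Juxtaposition denotes concatenation in $T(R)$ and the polynomial product in $S(R)$. In both cases monomials are called \emph{words}. We use Sweedler's notation. Numbers quoted from \cite{LR} refer to the arXiv version.

\section{Prerequisites: cofree coalgebras}

\subsection{Cofreeness}\label{cofree}
Let $D$ be a coalgebra with counit $\epsilon$ and a group-like element $1$. Put $\Do(d)=\Delta(d)-d\ot1-1\ot d$ on $\overline D=\Ker\epsilon$, and let $\Do^n:\overline D\to\overline D^{\ot n}$ be the iterates, with $\Do^1=\id$. The coalgebra is \emph{conilpotent} if each element of $\overline D$ is killed by some $\Do^n$. Tensor products of conilpotent coalgebras are conilpotent.

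We write $C(R)$ either for $T^c(R)$, with the deconcatenation coproduct, or for $S^c(R)$, with the usual coproduct of the symmetric algebra. Its primitive part is $R$. Let $\pi:C(R)\to R$ be the projection, and $C^{\geq q}(R)$ the span of the words of length at least $q$.

Cofreeness means the following. Let $D$ be conilpotent, and cocommutative if $C=S^c$. For each linear map $p:D\to R$ with $p(1)=0$ there is a unique coalgebra morphism $\hat p:D\to C(R)$ with $\pi\hat p=p$. It is given by
\begin{equation}\label{hat}
\hat p(d)=\epsilon(d)1+\sum_{n\geq1}\kappa_n\sum p(d_{(1)})\cdots p(d_{(n)}),
\end{equation}
where $\kappa_n=1$ for $T^c$ and $\kappa_n=1/n!$ for $S^c$.

\subsection{Combinatorial Hopf algebras}
A \emph{CHA} is a space $R$ together with a product $*$ making the coalgebra $C(R)$ a bialgebra. The antipode exists by conilpotency. The CHA is \emph{cofree-coassociative} if $C=T^c$ and \emph{cofree-cocommutative} if $C=S^c$. A morphism is a linear map $f:R\to R'$ such that $C(f)$ is multiplicative. A CHA is \emph{right-sided} if each $C^{\geq q}(R)$ is a right ideal. By the next lemma, which is essentially \cite[3.2]{LR}, it is enough to ask this for $q=2$.

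\begin{lemma}\label{two}
Let $*:C(R)\ot C(R)\to C(R)$ be a coalgebra morphism such that $\pi(C^{\geq2}(R)*C(R))=0$. Then $C^{\geq q}(R)*C(R)\subset C^{\geq q}(R)$ for all $q$.
\end{lemma}

\begin{proof}
Let $a$ be a word of length greater than $n$. By \eqref{hat}, the component of length $n$ of $a*b$ is $\kappa_n\sum\pi(a_{(1)}*b_{(1)})\cdots\pi(a_{(n)}*b_{(n)})$ if $n\geq1$. In each term some $a_{(i)}$ has length at least $2$, so the term vanishes. If $n=0$ the component is $\epsilon(a)\epsilon(b)=0$.
\end{proof}

\section{Cofree-cocommutative right-sided CHA}

\subsection{The module of a pre-Lie algebra}
Let $\circ$ be a bilinear product on $R$ and put $[y,z]=y\circ z-z\circ y$. The product is \emph{pre-Lie} if
\begin{equation}\label{prelie}
(m\circ y)\circ z-(m\circ z)\circ y=m\circ[y,z]
\end{equation}
for all $m,y,z\in R$. Assume this, and let $(U,*)$ be the enveloping algebra, generated by the space $R$ subject to $y*z-z*y=[y,z]$. It is a conilpotent cocommutative bialgebra in which the generators are primitive.

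Put $1\circ y=y$. Then \eqref{prelie} holds for $m=1$ as well, so $\circ$ makes $R_+$ a right $U$-module. Define $p:U\to R$ by
$$1\circ u=\epsilon(u)1+p(u).$$
Thus $p(1)=0$ and $p(y_1*\cdots*y_n)=(\cdots(y_1\circ y_2)\cdots)\circ y_n$.

\begin{prop}\label{key}
The coalgebra morphism $\hat p:U\to S^c(R)$ is bijective, and $\hat p^{-1}(S^{\geq2}(R))$ is a right ideal of $U$.
\end{prop}

\begin{proof}
Since the $y_i$ are primitive, formula \eqref{hat} reads
\begin{equation}\label{part}
\hat p(y_1*\cdots*y_n)=\sum_{\{B_1,\ldots,B_k\}}p(y_{B_1})\cdots p(y_{B_k})=y_1\cdots y_n+\text{shorter words}.
\end{equation}
The sum is over the set partitions of $\{1,\ldots,n\}$, and $y_B$ is the $*$-product of the $y_i$, $i\in B$, in their given order. Choose a totally ordered basis of $R$. The nondecreasing products of basis elements span $U$, because exchanging two adjacent factors changes a product only by shorter ones. By \eqref{part} their images form a basis of $S(R)$. Hence $\hat p$ is bijective.

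Modulo $S^{\geq2}(R)$ we have $\hat p(u)=\epsilon(u)1+p(u)=1\circ u$. So $\hat p^{-1}(S^{\geq2}(R))$ is the annihilator of $1\in R_+$, which is a right ideal.
\end{proof}

\begin{thm}\label{main}
For every vector space $R$, the rule $x\circ y=\pi(x*y)$ is a bijection from right-sided CHA products on $S^c(R)$ to pre-Lie products on $R$. It defines an isomorphism between the two categories.
\end{thm}

\begin{proof}
Given a pre-Lie product, transport the product of $U$ to $S^c(R)$ along $\hat p$. This gives a CHA, which is right-sided by \ref{key} and \ref{two}. Since $\hat p$ fixes the generators, $\pi(x*y)=p(x*y)=x\circ y$.

Conversely, let $(S^c(R),*)$ be right-sided and put $x\circ y=\pi(x*y)$. The quotient $S^c(R)/S^{\geq2}(R)=R_+$ is a right module, on which $y\in R$ acts by $m\mapsto m\circ y$. By \eqref{hat} we have $y*z=yz+y\circ z$, so
$$y*z-z*y=[y,z].$$
Letting both sides act on $R_+$ gives \eqref{prelie}. The same equality shows that $\id_R$ extends to an algebra morphism $\varphi:U\to S^c(R)$, which is a bialgebra morphism since the generators are primitive on both sides. The class of $\varphi(u)=1*\varphi(u)$ in $R_+$ is $1\circ u$. Hence $\pi\varphi=p$, that is, $\varphi=\hat p$. So $*$ is the product transported from $U$, and the two constructions are mutually inverse.

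Finally let $f:R\to R'$ be linear. If $S(f)$ is multiplicative, applying $\pi$ shows that $f$ preserves $\circ$. If $f$ preserves $\circ$, it induces an algebra morphism $U(f)$, and $S(f)\hat p=\hat p'\,U(f)$ by \eqref{part}. So $S(f)$ is multiplicative.
\end{proof}

\subsection{Free-commutative right-sided CHA}
Suppose that $R$ is graded in positive degrees, with finite-dimensional components, and let $R^*$ be its graded dual. The bijection of \ref{main} matches graded products with graded products. The graded dual of $S^c(R)$ is the polynomial algebra $S(R^*)$, and the hypothesis of \ref{two} becomes $\Do(R^*)\subset R^*\ot S(R^*)$. Up to the order of the tensor factors, this is the property of the Connes--Kreimer coproduct recalled in the introduction. Transposing \ref{main} therefore gives, in this graded setting, the equivalence between free-commutative right-sided CHAs and pre-Lie coalgebras \cite[5.8]{LR}.

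\section{CHA and multibraces}

\subsection{Multibrace algebras}
Let $M:C(R)\ot C(R)\to R$ be a linear map with $M(a;1)=M(1;a)=\pi(a)$, and put $a*b=\widehat M(a\ot b)$. The restriction of $M$ to words of lengths $p$ and $q$ is denoted $M_{pq}$. One calls $R$ a \emph{multibrace algebra} ($MB$) if $C=T^c$, and a \emph{symmetric multibrace algebra} ($SMB$) if $C=S^c$, when
\begin{equation}\label{mb}
M(a*b;c)=M(a;b*c).
\end{equation}
Expanding $*$ by \eqref{hat} turns this into the relations of \cite[2.3, 4.3]{LR}.

\subsection{Brace algebras}\label{brace}
Suppose that $M_{pq}=0$ for $p\geq2$, and write $\{x;b\}=M(x;b)$ for $x\in R$. Then \eqref{mb} is automatic for $a=1$, and both sides vanish for $a\in C^{\geq2}(R)$ by \ref{two}. What remains is $\{\{x;b\};c\}=\{x;b*c\}$. For $b=y_1\cdots y_n$, formula \eqref{hat} gives
$$b*c=\begin{cases}\sum c_{(1)}\{y_1;c_{(2)}\}c_{(3)}\cdots\{y_n;c_{(2n)}\}c_{(2n+1)}&\text{in }T^c(R),\\[2pt]
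\sum\{y_1;c_{(1)}\}\cdots\{y_n;c_{(n)}\}c_{(n+1)}&\text{in }S^c(R).\end{cases}$$
So we obtain exactly the defining relations of \emph{brace algebras} and of \emph{symmetric brace algebras}.

\begin{thm}\label{others}
The rule $M(a;b)=\pi(a*b)$ identifies the categories of cofree-coassociative and cofree-cocommutative CHAs with those of $MB$-algebras and $SMB$-algebras. Right-sided CHAs correspond to brace algebras and symmetric brace algebras respectively.
\end{thm}

\begin{proof}
By \ref{cofree}, coalgebra morphisms $*$ correspond to linear maps $M$ with $M(1;1)=0$. The unit laws, associativity, and the multiplicativity of a map $C(f)$ are equalities between coalgebra morphisms into a cofree coalgebra. So they hold if and only if they hold after applying $\pi$. They then become $M(a;1)=M(1;a)=\pi(a)$, relation \eqref{mb}, and the compatibility of $f$ with $M$. The last assertion follows from \ref{two} and \ref{brace}.
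\end{proof}

Comparing with \ref{main}, we recover the theorem of Oudom and Guin that symmetric brace algebras are the same as pre-Lie algebras.

\section{CHA and triples of operads}

In this section $(\cC,\cA,\cP)$ is one of
$$(Com,ComAs,SMB),\quad(As,2as,MB),$$
$$(As,Dipt,MB),\quad(As,Dend,Brace),$$
with $C=S^c$ in the first case and $C=T^c$ in the others. By \ref{others} we identify a $\cP$-algebra $R$ with its CHA $C(R)$.

\subsection{Algebras and bialgebras}\label{types}
An $\cA$-algebra $A$ has an associative product $*$ and a second product $\tr$. For $2as$ the second product is associative and is written $\cdot$. For $ComAs$ it is also commutative. For $Dipt$ (dipterous algebras) it is written $\succ$ and satisfies $(a*b)\succ c=a\succ(b\succ c)$. For $Dend$ (dendriform algebras) one also requires $(a\succ b)\prec c=a\succ(b\prec c)$, where $a\prec b=a*b-a\succ b$. In $A_+$ the element $1$ is a unit for $*$ and $\cdot$, and $1\succ a=a$ for $a\in A$.

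An \emph{$\cA$-bialgebra} is such an $H=A_+$ with a coproduct making $(H,*)$ a bialgebra with augmentation ideal $A$, cocommutative for $ComAs$, and such that for $a,b\in A$
\begin{align*}
\Delta(a\cdot b)&=\Delta(a)\cdot\Delta(b)&&(ComAs),\\
\Delta(a\cdot b)&=(a\ot1)\cdot\Delta(b)+\Delta(a)\cdot(1\ot b)-a\ot b&&(2as),\\
\Delta(a\succ b)&=(a\succ b)\ot1+\textstyle\sum(a_{(1)}*b')\ot(a_{(2)}\succ b'')&&(Dipt,\ Dend).
\end{align*}
Here $\sum b'\ot b''=\Delta(b)-b\ot1$.

On a CHA $C(R)$ put $a\cdot b=ab$ and, if $C=T^c$, put $a\succ by=(a*b)y$ for $y\in R$. In all cases $a\tr y=ay$. The product $\cdot$ clearly makes $C(R)$ a $ComAs$- or $2as$-bialgebra. The product $\succ$ makes $T^c(R)$ a dipterous bialgebra. Indeed $(a*b)\succ cy$ and $a\succ(b\succ cy)$ both equal $(a*b*c)y$, and the formula for $\Delta(a\succ by)$ is the case $c=a*b$ of
\begin{equation}\label{cocycle}
\Delta(cy)=cy\ot1+\textstyle\sum c_{(1)}\ot c_{(2)}y.
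\end{equation}

\begin{lemma}\label{dend}
If a CHA $T^c(R)$ is right-sided, it is dendriform. Conversely, it is right-sided if some dipterous morphism $g$ from $\overline{T}{}^c(R)$ to a dendriform algebra is injective on $R$.
\end{lemma}

\begin{proof}
Every $w\in\overline{T}{}^c(R)$ equals $\sum w_{(1)}\pi(w_{(2)})$. Take $w=ay*c$, with $c$ a nonempty word, and use \eqref{cocycle}. The term $ay\ot1$ contributes $ay\succ c$, so
\begin{equation}\label{left}
ay\prec c=\textstyle\sum(a_{(1)}*c_{(1)})\,\pi(a_{(2)}y*c_{(2)}).
\end{equation}
In the right-sided case only the terms with $a_{(2)}=1$ survive. Then $(a\succ by)\prec c$ and $a\succ(by\prec c)$ both equal $\sum(a*b*c_{(1)})\,\pi(y*c_{(2)})$.

For the converse we show that $\pi(ay*c)=0$ for all words $a\neq1$ and $c$, by induction on the total length. The case $c=1$ is clear. Otherwise the terms of \eqref{left} with $a_{(2)}=1$ add up to $a\succ(y\prec c)$. By induction all other terms vanish, except the one with $a_{(1)}=c_{(1)}=1$. So
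$$\pi(ay*c)=(a\succ y)\prec c-a\succ(y\prec c).$$
This element of $R$ is killed by $g$, hence is zero. Now apply \ref{two}.
\end{proof}

\subsection{From $\cA$-algebras to $\cP$-algebras}\label{omega}
Let $A$ be an $\cA$-algebra. For a linear map $f:R\to A$ define $\omega_f:C(R)\to A_+$ by
$$\omega_f(1)=1,\qquad\omega_f(ay)=\omega_f(a)\tr f(y).$$
Put $\omega=\omega_{\id_A}$, so that $\omega_f=\omega\,C(f)$. As in Section 2, write $\omega=\epsilon+p$ with $p:C(A)\to A$. Since $p$ is the identity on $A$, the morphism $\hat p$ sends each word to itself plus shorter words. It is therefore an automorphism of $C(A)$, and $p=\pi\hat p$ has the same universal property as $\pi$. In other words, for $D$ as in \ref{cofree}:

\smallskip
\noindent$(\dagger)$ \emph{every linear map $D\to A_+$ preserving $1$ and the augmentation is of the form $\omega\psi$ for a unique coalgebra morphism $\psi:D\to C(A)$.}

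\begin{prop}\label{adj}
There is a unique CHA product on $C(A)$ such that $\omega(a*b)=\omega(a)*\omega(b)$. It makes $A$ a $\cP$-algebra $F(A)$. The functor $F$ has the left adjoint $U_\cA(R)=\Co(R)$.
\end{prop}

\begin{proof}
By $(\dagger)$ the formula defines a unique coalgebra morphism $*$. It is associative and unital by the uniqueness in $(\dagger)$, since the product of $A_+$ is.

Let $C(R)$ be a CHA and $f:R\to A$ a linear map. By the same uniqueness, $C(f)$ preserves $*$ if and only if $\omega_f$ does. In that case $\omega_f$ also preserves $\tr$. This is clear for $\cdot$, and for $\succ$ we have
$$\omega_f(a\succ by)=(\omega_f(a)*\omega_f(b))\succ f(y)=\omega_f(a)\succ\omega_f(by).$$
In particular $\omega$ preserves both products. If $A$ is dendriform, \ref{dend} with $g=\omega$ shows that $C(A)$ is right-sided. So $F(A)$ is a $\cP$-algebra in all cases. For a morphism $h:A\to A'$ the map $\omega_h=h\omega$ preserves $*$, so $F$ is a functor.

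Since $ay=a\tr y$, every $\cA$-morphism $\Co(R)\to A$ equals $\omega_f$, where $f$ is its restriction to $R$. Hence $f\mapsto\omega_f$ is a natural bijection $\Hom_\cP(R,F(A))\to\Hom_\cA(\Co(R),A)$.
\end{proof}

Expanding $\omega(a*b)=\omega(a)*\omega(b)$ by \eqref{hat} gives the recursion which defines the operations $M_{pq}$ on $A$ in \cite[2.11, 4.10]{LR} and \cite{LR06}. So $F$ is the functor used there. The filtration argument in the next proof is a standard one, cf.\ \cite[Chapter 2]{Fo17}.

\begin{thm}\label{triple}
The triple $(\cC,\cA,\cP)$ is good. That is, for every $\cA$-bialgebra $H=A_+$, the space $R=\Prim H$ is a $\cP$-subalgebra of $F(A)$, and the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is conilpotent;
\item[(b)] $H\cong U_\cA(R)_+$ as an $\cA$-bialgebra;
\item[(c)] $H\cong C(R)$ as a coalgebra.
\end{itemize}
Moreover the free algebras satisfy $\cA(V)_+\cong C(\cP(V))$, naturally in $V$.
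\end{thm}

\begin{proof}
Let $i:R\to A$ be the inclusion. For $y$ primitive, the relations of \ref{types} express $\Delta(a\tr y)$ in terms of $\Delta(a)$ and $\tr$ alone, by the same formula in $H$ as in $C(R)$. So $\omega_i:C(R)\to H$ is a coalgebra morphism. Consequently $\Do^n\omega_i$ kills the nonempty words of length less than $n$, and sends $y_1\cdots y_n$ to $y_1\ot\cdots\ot y_n$, or to the sum of its permutations if $C=S^c$. Looking at the longest words of an element, we see that $\omega_i$ is injective.

Its image is contained in $H'=\KK1\oplus\bigcup_n\Ker\Do^n$. Conversely, suppose that $\Do^{n+1}h=0$. By coassociativity $\Do^nh$ lies in $R^{\ot n}$, and it is symmetric if $H$ is cocommutative. So $\Do^n(h-\omega_i(c))=0$ for some combination $c$ of words of length $n$. By induction on $n$, the image of $\omega_i$ is all of $H'$.

The map $a\ot b\mapsto\omega_i(a)*\omega_i(b)$ is a coalgebra morphism with conilpotent source, so it takes values in $H'$. Hence $H'$ is a sub-bialgebra, and $C(R)$ has a CHA product preserved by $\omega_i$. By the proof of \ref{adj}, $R$ is a $\cP$-subalgebra of $F(A)$ and $\omega_i$ is an isomorphism of $\cA$-bialgebras from $U_\cA(R)_+=C(R)$ onto $H'$. This gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(a) is clear.

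Finally, $\Hom_\cA(\Co(\cP(V)),A)=\Hom_\cP(\cP(V),F(A))=\Hom(V,A)$ for every $\cA$-algebra $A$. So $\Co(\cP(V))$ is free on $V$. Its coproduct is the only one that satisfies \ref{types} and makes $V$ primitive, since $V$ generates.
\end{proof}

\section{Variation: the operad $\cY$}

\subsection{Definition}
A $\cY$-algebra is a $2as$-algebra $A$ such that $M_{pq}=0$ on $F(A)$ for $p\geq2$. Theorem 3.18 of \cite{LR} asserts that $(As,\cY,Brace)$ is a good triple, which would imply $\cY\cong As\circ Brace$ as $\mathbf S$-modules. The difficulty is that, in a right-sided CHA viewed as a $2as$-algebra, these operations vanish on primitive elements but not on all elements.

To see this, apply $\omega$ to the following instances of \eqref{hat} in $T^c(A)$:
\begin{align*}
a*c&=ac+ca+M_{11}(a;c),\\
ab*c&=abc+acb+cab+aM_{11}(b;c)+M_{11}(a;c)b+M_{21}(ab;c).
\end{align*}
For $a,b,c$ in any $2as$-algebra we get
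\begin{equation}\label{m21}
M_{21}(ab;c)=(a\cdot b)*c-a\cdot(b*c)-(a*c)\cdot b+a\cdot c\cdot b.
\end{equation}
(The last term is misprinted in \cite[2.19]{LR}.)

\begin{prop}
One has $\dim\cY(4)<\dim(As\circ Brace)(4)$. Hence $(As,\cY,Brace)$ is not a good triple.
\end{prop}

\begin{proof}
Let $V$ have basis $x,y,z,t$. Since $F(\cY(V))$ is a brace algebra, \ref{adj} for $2as$ gives a morphism of $2as$-algebras $\overline{T}{}^c(Brace(V))\to\cY(V)$ fixing $V$. It is onto and preserves multidegrees. It kills the multilinear element $w$ obtained from the right side of \eqref{m21} with $a=x$, $b=y$, $c=z\cdot t$.

It remains to see that $w\neq0$. Map $Brace(V)$ onto $V$ equipped with the zero braces. Then $*$ becomes the shuffle product of $T^c(V)$, and $w$ becomes
\begin{multline*}
(xyzt+xzyt+xzty+zxyt+zxty+ztxy)-(xyzt+xzyt+xzty)\\
-(xzty+zxty+ztxy)+xzty=zxyt.
\end{multline*}
This word is not zero.
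\end{proof}

\end{document}
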